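# INGARCH models without feedback: parameter-driven representations of count and $\mathbb Z$-valued time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** INGARCH models are observation-driven, and their coefficients are commonly read as measures of contagion. We show that every stable linear INGARCH recursion, of any order and dimension, is the exact optimal predictor in a Poisson model whose latent intensity receives no feedback from the counts. The result extends to power-law lags and to mixed difference models for $\mathbb Z$-valued series. Feedback is therefore unidentified at every parameter value of the semi-parametric model. For large intercepts, a conditional variance of at most four times the conditional mean is enough for such a representation, and the constant four is optimal. Negative binomial models with linear variance have a representation, for large intercepts, exactly when their normalized coefficients form a renewal sequence.

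*Keywords*: Contagion; Cox process; Identification; INGARCH; Mixed difference; Parameter-driven model; Renewal sequence.

## 1 Introduction

Counts of trades, defaults and infections cluster in time, and so do the sizes of tick-by-tick price changes. Either each event makes further events more likely, or events merely reveal a persistent hidden level of activity. The problem of separating these explanations, known as true and apparent contagion, goes back at least to Feller (1943).

Since Cox (1981), time series models have been divided into two corresponding classes. In *parameter-driven* models, the observations are conditionally independent given a latent process that evolves on its own (Zeger, 1988; Davis, Dunsmuir and Wang, 2000; Koopman, Lit and Lucas, 2017). Their likelihoods and predictors usually have to be computed by simulation. In *observation-driven* models, the conditional mean is an explicit function of past observations. The main example is the INGARCH model (Ferland, Latour and Oraichi, 2006; Fokianos, Rahbek and Tjøstheim, 2009). It is now often used semi-parametrically, with the conditional distribution left unspecified (Ahmad and Francq, 2016; Aknouche and Francq, 2021). Aknouche, Francq and Goto (2026), hereafter AFG, extend this approach to $\mathbb Z$-valued series, as a tractable alternative to latent-state models.

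A few links between the two classes are known. Harvey and Fernandes (1989) and Ahn, Lim and Wüthrich (2025) write first-order negative binomial recursions in state-space form, but they allow the state transition to depend on past observations. The closest result concerns continuous time. Petrillo (2026) proves that a stationary linear Hawkes process with a continuous nonzero kernel is a Cox process if and only if the kernel is exponential. One might therefore expect exact equivalence to be confined to first-order conjugate models.

In this paper, we show that for semi-parametric count time series it holds at every parameter value. For each stable linear recursion, we construct a conditional distribution under which the INGARCH process has exactly the law of a parameter-driven Poisson process. Since the recursion alone cannot reveal feedback, we then ask which further restrictions can. A bound on the dispersion can, and we find the sharp threshold for the INARCH(1) model and the sharp universal threshold. A parametric assumption may or may not, and we classify the two usual negative binomial specifications.

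These results have two practical implications. A significant INGARCH coefficient, even in a correctly specified model, is not in itself evidence of contagion. On the constructive side, there are latent intensity models of any order and dimension whose likelihood and optimal predictor require no filtering.

Section 2 defines the two classes and gives two examples. Section 3 contains the representation theorems. Section 4 studies restrictions that identify feedback, and Section 5 concludes. The proofs are in the supplement that follows the references, where the numbering starts with the letter S.

## 2 Observation-driven and parameter-driven models

### 2.1 Models

Let $\mathbb N_0=\{0,1,\dots\}$. Following Aknouche and Francq (2021), let $\mathbb F$ be the class of families $F=(F_\lambda)_{\lambda>0}$ of distributions on $\mathbb N_0$ such that $F_\lambda$ has mean $\lambda$ and is stochastically increasing in $\lambda$. We write $F_\lambda(y)$ for the probability of $y$ and $F_\lambda^-$ for the quantile function.

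Let $N_t=(N_{1t},\dots,N_{mt})^\top$ and $\mathcal F_t=\sigma(N_u,u\le t)$. In the *linear INGARCH model*, the components of $N_t$ are independent given $\mathcal F_{t-1}$, and
$$
N_{it}\mid\mathcal F_{t-1}\sim F_{\lambda_{it}},\qquad \lambda_t=\mu+\sum_{k\ge1}\Psi_kN_{t-k},\qquad t\in\mathbb Z. \tag{2.1}
$$
With $\|\Psi\|$ denoting the largest entry of $\Psi$, we use the following assumptions.

**A1.** The vector $\mu$ is positive, the matrices $\Psi_k$ are non-negative, and $\sum_k\Psi_k$ has spectral radius less than one.

**A2.** $\psi^*:=\sum_{l\ge1}\sup_{k\ge l}\|\Psi_k\|<\infty$.

Assumption A2 holds for every stable INGARCH$(p,q)$ model, because the $\Psi_k$ then decay geometrically. It also holds for all decreasing summable coefficients, including power laws. When $m=1$ we write $\psi_k$ for $\Psi_k$, and set $\psi(z)=\sum_k\psi_kz^k$ and $\bar\psi=\psi(1)$. A *solution* always means a strictly stationary solution with finite mean.

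**Definition.** The process $\{N_t\}$ is *parameter-driven* if, possibly on a larger probability space, there is a $[0,\infty)^m$-valued process $\{\Lambda_t\}$ such that, given the whole path $\{\Lambda_t,t\in\mathbb Z\}$, the $N_{it}$ are independent and Poisson distributed with means $\Lambda_{it}$.

Conditioning on the whole path is what excludes feedback: all the intensities can be drawn before any count is drawn. This is much stronger than asking that each $F_\lambda$ be a Poisson mixture.

### 2.2 Two examples

In the following first-order examples, the latent dynamics are given by an explicit Markov chain.

**Example 1** (INARCH(1) model). Let $\mu>0$, $0<\alpha<\delta$ and $d=\alpha/\delta$. Given a state $X_t>0$, draw $X_{t+1}$ from the density proportional to $x^{\mu/\delta-1}\exp(-x+\theta x^d)$, and put $\Lambda_t=\theta X_{t+1}^d$. Here $\theta=\theta(X_t)$ is chosen so that $E(\Lambda_t\mid X_t)=\delta X_t$.

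This chain makes no use of the counts. However, the Poisson likelihood of $N_t$ cancels the factor $\exp(\theta x^d)$. Given the counts up to date $t$, the state $X_{t+1}$ is therefore gamma distributed with shape $(\mu+\alpha N_t)/\delta$ and unit scale. The best predictor of $N_{t+1}$ is $\mu+\alpha N_t$. $\square$

**Example 2** (INGARCH(1,1) model). Let $\omega,\alpha>0$, $0<\beta<1$ and $\delta=\alpha/\beta$. Given $\Lambda_t$, let $\Lambda_{t+1}$ be the sum of a gamma variable and an independent tempered stable variable, with
$$
E(e^{-u\Lambda_{t+1}}\mid\Lambda_t)=(1+\delta u)^{-\omega/\delta}\exp\big[-\Lambda_t(1+\delta^{-1})\{(1+\delta u)^\beta-1\}\big].
$$
Suppose that, given the earlier counts, $\Lambda_t$ is gamma with shape $\lambda_t/\delta$ and scale $\delta$. Observing $N_t$ changes these parameters to $\lambda_t/\delta+N_t$ and $\delta/(1+\delta)$. By the display, $\Lambda_{t+1}$ is then gamma with scale $\delta$ and mean $\lambda_{t+1}=\omega+\alpha N_t+\beta\lambda_t$.

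This is the filter of Harvey and Fernandes (1989) and Ahn et al. (2025), obtained from an autonomous state equation. It is the discrete-time counterpart of Proposition 2.1 in Petrillo (2026). $\square$

## 3 Parameter-driven representations

### 3.1 Count time series

The following theorem is the main result.

**Theorem 3.1.** *Assume A1–A2 and let $\eta>0$. There exist a family $F\in\mathbb F$ and a constant $C$ with the following properties.*

*i) Each $F_\lambda$ has support $\mathbb N_0$ and variance at most $C\lambda+\eta\lambda^2$.*

*ii) Model (2.1) has an ergodic solution, and this solution is parameter-driven with a stationary and ergodic latent process $\{\Lambda_t\}$. In particular,*
$$
E(\Lambda_t\mid N_{t-1},N_{t-2},\dots)=\mu+\sum_{k\ge1}\Psi_kN_{t-k}.
$$

The family is given explicitly in (S4). Apart from $\eta$, it depends only on a lower bound for $\mu$ and on upper bounds for the $\Psi_k$. One family therefore serves for a whole compact set of stable INGARCH$(p,q)$ parameters.

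**Remark 1** (Non-identification of feedback). Take $m=1$. If (2.1) is the mechanism generating the data, adding one event at date $0$ adds $\bar\psi/(1-\bar\psi)$ later events on average. Under the parameter-driven mechanism it adds none. The observations have the same law in both cases. Hence, whatever $(\mu,\psi)$ and the sample size, any test of the parameter-driven hypothesis has power at most equal to its level against (2.1) for some $F\in\mathbb F$. When $m>1$, the same applies to every network of spillovers.

The phenomenon also occurs for familiar distributions. Let $G_a$ denote a gamma variable with shape $a$ and unit scale.

**Proposition 3.1.** *Assume A1–A2 with $m=1$, and let $r>0$ and $\gamma>1$. Let $F_\lambda$ be either*

*i) the Poisson distribution with random mean $\lambda(\gamma-1)G_r/(rG_\gamma)$, the two gamma variables being independent; or*

*ii) the beta–negative binomial distribution of Gorgi (2020),*
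$$
F_\lambda(y)=\frac{\Gamma(y+r)}{y!\,\Gamma(r)}\,\frac{\mathrm B(\gamma+r,\sigma+y)}{\mathrm B(\gamma,\sigma)},\qquad \sigma=\frac{(\gamma-1)\lambda}{r}.
$$

*If $\mu\ge(r+\lceil\gamma\rceil)\psi^*$, then every solution of (2.1) is parameter-driven.*

### 3.2 $\mathbb Z$-valued time series

The mixed difference (MD) INGARCH model of AFG is
$$
Y_t=B_tX_{1t}-(1-B_t)X_{2t},\qquad 
\lambda_{st}=\omega_s+\sum_{i=1}^q\alpha_{si}|Y_{t-i}|+\sum_{j=1}^p\beta_{sj}\lambda_{s,t-j},\quad s=1,2. \tag{3.1}
$$
Here $B_t\in\{0,1\}$, and $X_{1t}\ge0$ and $X_{2t}\ge1$ have conditional distributions $F^1_{\lambda_{1t}}$ and $F^2_{\lambda_{2t}}$, indexed by their means. The coefficients are non-negative with $\sum_j\beta_{sj}<1$. The constants $\mu_s=\omega_s/(1-\sum_j\beta_{sj})$ satisfy $\mu_1>0$ and $\mu_2>1$.

We consider solutions of the form constructed in Proposition 3.1 of AFG, where conditions for their existence are given. That is, $X_{st}=(F^s_{\lambda_{st}})^-(U_t)$, where $\{U_t\}$ is i.i.d. uniform and independent of the sign process $\{B_t\}$, and $\lambda_{st}$ is a function of $\{(B_u,U_u),u<t\}$.

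**Theorem 3.2.** *For all such coefficients there is a family $F\in\mathbb F$, satisfying i) of Theorem 3.1, with the following property. Let $F^1_\lambda=F_\lambda$, and let $F^2_\lambda$ be $F_{\lambda-1}$ shifted by one. Whatever the sign process, every ergodic solution of the above form can be written as*
$$
Y_t=B_tN_t-(1-B_t)(1+N_t),
$$
*where $\{(B_t,\Lambda_t)\}$ is stationary and ergodic and, given its whole path, the $N_t$ are independent Poisson variables with means $\Lambda_t$.*

The signs are autonomous in (3.1), and they remain part of the driving process. The theorem says that the reaction of volatility to the size of past price changes, including its asymmetry, is reproduced exactly by a latent volatility.

**Remark 2** (Link with the simulations of AFG). The negative binomial design of AFG has $\omega_1=1$, $\omega_2=2$, $\alpha_{s1}=\beta_{s1}=0.3$, and a variance equal to twice the mean before shifting. Given the signs, the conditional mean $m_t$ of $N_t=|Y_t|-1+B_t$ satisfies $m_t=\omega_t'+0.3N_{t-1}+0.3m_{t-1}$, where $\omega_t'\ge1$ depends only on $(B_t,B_{t-1})$. This is Example 2 with $\delta=1$ and a time-varying intercept. That design is thus itself a model without feedback.

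## 4 Restrictions that identify feedback

In this section $m=1$, $\mu>0$, $\psi_k\ge0$ and $0<\bar\psi<1$. If a stationary process is not parameter-driven, one of its finite-dimensional distributions already shows it (Lemma S1).

### 4.1 Dispersion conditions

Say that $(\mu,\psi)$ is *realizable with dispersion $\kappa$* if some stationary parameter-driven process with finite mean satisfies
$$
E(N_t\mid\mathcal F_{t-1})=\lambda_t=\mu+\sum_{k\ge1}\psi_kN_{t-k},\qquad \operatorname{Var}(N_t\mid\mathcal F_{t-1})\le\kappa\lambda_t.
$$
No other condition is placed on its conditional distributions.

**Theorem 4.1.**

*i) If $\sum_kk\psi_k<\infty$ and $\kappa>(1+\sqrt{\bar\psi})^2$, then for all large $\mu$ the pair $(\mu,\psi)$ is realizable with dispersion $\kappa$, by a solution of (2.1) with $F\in\mathbb F$. For $\kappa=4$, a single family $F$ works for all pairs such that*
$$
\mu\ge2\bar\psi+\frac{2}{1-\bar\psi}\sum_{k\ge1}k\psi_k .
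$$

*ii) If $(\mu,\psi)$ is realizable with dispersion $\kappa$, then $\kappa\ge\max_{|z|=1}|1-\psi(z)|^2>1$.*

*iii) Let $\lambda_t=\mu+\alpha N_{t-1}$. The condition $\kappa\ge(1+\sqrt\alpha)^2$ is necessary for realizability whatever $\mu$, and it is sufficient when $\mu\ge\alpha+\sqrt\alpha$.*

Letting $\alpha\to1$ in iii) shows that the constant $4$ cannot be lowered. By ii), the Poisson INGARCH model is never parameter-driven. In that model, feedback is identified by the assumption on the variance.

### 4.2 Negative binomial models

There are two usual specifications. The first has variance $(1+\delta)\lambda$ with $\delta>0$ (Xu et al., 2012):
$$
F_\lambda(y)=\frac{\Gamma(\lambda/\delta+y)}{y!\,\Gamma(\lambda/\delta)}\,(1+\delta)^{-\lambda/\delta}\Big(\frac{\delta}{1+\delta}\Big)^y. \tag{4.1}
$$
Define $f_1,f_2,\dots$ by
$$
\sum_{k\ge1}f_kz^k=\frac{\psi(z)}{\delta+\psi(z)}. \tag{4.2}
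$$
The $f_k$ are all non-negative exactly when $(1,\psi_1/\delta,\psi_2/\delta,\dots)$ is a renewal sequence.

**Theorem 4.2.** *Assume (4.1) and $\sum_kk\psi_k<\infty$. There is a critical value $\mu_c=\mu_c(\psi,\delta)\in[0,\infty]$ such that a solution of (2.1) is parameter-driven if and only if $\mu\ge\mu_c$. Moreover:*

*i) if some $f_k$ is negative, then $\mu_c=\infty$;*

*ii) if exactly one $f_k$ is nonzero, then $\mu_c=0$;*

*iii) in all other cases, $0<\mu_c\le\sum_kk\psi_k$.*

The necessity of $f_k\ge0$ rests on a moment lemma of Petrillo (2026), restated as Lemma S6. The new part is that this condition is also sufficient above a finite threshold. It produces open sets of equivalent models with non-geometric coefficients, in contrast with the Hawkes case.

**Example 3.** For $\lambda_t=\omega+\alpha N_{t-1}+\beta\lambda_{t-1}$ we have $f_k=(\alpha/\delta)(\beta-\alpha/\delta)^{k-1}$. The model is never parameter-driven when $\alpha>\delta\beta$, and always when $\alpha=\delta\beta$. When $\alpha<\delta\beta$, it is parameter-driven as soon as $\omega\ge\alpha/(1-\beta)$. With $\alpha=0.1$, $\beta=0.8$ and $\omega\ge0.5$, feedback is thus identified if and only if the dispersion index $1+\delta$ is below $1.125$.

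More generally, log-convex sequences satisfy $f_k\ge0$ (Kaluza, 1928). This covers every positive log-convex $(\psi_k)$ when $\delta\ge\psi_1^2/\psi_2$. $\square$

The second specification (Zhu, 2011) behaves differently.

**Proposition 4.1.** *If $F_\lambda$ is negative binomial with variance $\lambda+\lambda^2/r$ for a fixed $r>0$, then no solution of (2.1) is parameter-driven.*

### 4.3 Threshold effects

Theorem 3.1 does not extend to arbitrary nonlinear conditional means.

**Proposition 4.2.** *Let $\{N_t\}$ be stationary and parameter-driven, with $0<EN_t<\infty$. If $E(N_1\mid N_0=y)=a+by$ for all large $y$, then this equality holds for all $y\ge1$.*

In a first-order model, a change of regime at a threshold above one therefore identifies feedback, whatever the conditional distribution.

## 5 Conclusion

For linear count autoregressions and their mixed difference extension, the conditional mean does not separate observation-driven from parameter-driven models. Forecasts and quasi-likelihood estimates are unaffected, since they depend only on the law of the observations. A causal reading of the coefficients needs further information, such as low dispersion, a suitable parametric family or a threshold effect.

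Three questions are not settled here. They are the exact value of $\mu_c$ in case iii) of Theorem 4.2, the minimal dispersion for a general lag structure, and whether the latent state can be taken Markov and finite-dimensional for every INGARCH$(p,q)$ model.

---

# Supplement

## S1 Proofs

### S1.1 Preliminary lemmas

For vectors we write $x^y=\prod_ix_i^{y_i}$, $y!=\prod_iy_i!$ and $|x|=\sum_ix_i$. A function $H$ is a *Mellin transform* on a subset of $\mathbb R^n$ if, on that subset, $H(y)=\int x^y\,\nu(dx)<\infty$ for some positive measure $\nu$ on $(0,\infty)^n$.

Mellin transforms are stable under non-negative linear combinations, products and affine substitutions. They include exponentials of affine functions. By the gamma, beta and Dirichlet integrals, they also include, for $a\ge0$ and positive arguments,
$$
\Gamma(z),\qquad z^{-a},\qquad \frac{\Gamma(z)}{\Gamma(z+a)},\qquad \frac{\Gamma(z_1)\cdots\Gamma(z_k)}{\Gamma(a+z_1+\dots+z_k)}. \tag{S1}
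$$

A law $P$ on $\mathbb N_0^n$ is *mixed Poisson* if $y!P(y)=\int x^ye^{-|x|}\pi(dx)$ for a probability $\pi$ on $[0,\infty)^n$. If $y!P(y)$ is a Mellin transform on $\mathbb N_0^n$, then $P$ is mixed Poisson, because $\pi(dx)=e^{|x|}\nu(dx)$ has mass $\sum_yP(y)=1$.

**Lemma S1.** *i) The mixing law $\pi$ is unique. Limits in distribution and mixtures of mixed Poisson laws are mixed Poisson.*

*ii) Let $\{(B_t,N_t)\}$ be stationary, where $B_t$ takes finitely many values and may be constant. Suppose that for every $n$ the law of $(N_1,\dots,N_n)$ given $(B_1,\dots,B_n)$ is mixed Poisson. Then there is a stationary process $\{(B_t,\Lambda_t)\}$ given which the $N_{it}$ are independent Poisson variables with means $\Lambda_{it}$. It is ergodic if $\{(B_t,N_t)\}$ is.*

*iii) If $\{N_t\}$ is parameter-driven, the law of $(N_1,\dots,N_n)$ given any event of $\mathcal F_0$ with positive probability is mixed Poisson.*

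*Proof.* i) The generating function of $P$ gives the Laplace transform of $\pi$ on $[0,1]^n$, which determines $\pi$. If $P_k\to P$, the mixing laws $\pi_k$ are tight, because
$$
\pi_k(|x|>2a)\,\Pr\{\mathrm{Poisson}(2a)>a\}\le P_k(|y|>a).
$$
Any limit point is a mixing law for $P$. The mixed Poisson laws thus form a closed convex subset of $\ell^1$, and such a set is stable under mixtures.

ii) Poisson sampling maps the law of $(B_t,\Lambda_t)_{1\le t\le n}$ to that of $(B_t,N_t)_{1\le t\le n}$. This map is affine and injective, and it commutes with taking marginals. The mixing laws are therefore consistent and shift-invariant, and Kolmogorov's theorem gives the process. The induced map between stationary laws is again affine and injective. Ergodic laws are the extreme stationary laws, so the preimage of an ergodic law is ergodic.

iii) Given $\{\Lambda_t\}$, the event is independent of $(N_1,\dots,N_n)$. Conditioning on it only reweights the mixing law. $\square$

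**Lemma S2.** *Under A1, model (2.1) has an ergodic solution for every $F\in\mathbb F$.*

*Proof.* We use the monotone iteration of Aknouche and Francq (2021). Take i.i.d. uniform variables $U_{it}$, and put $N^{(0)}_t=0$ and
$$
\lambda^{(j)}_t=\mu+\sum_k\Psi_kN^{(j)}_{t-k},\qquad N^{(j+1)}_{it}=F^-_{\lambda^{(j)}_{it}}(U_{it}).
$$
Both sequences increase with $j$, and their means are bounded by $(I-\sum_k\Psi_k)^{-1}\mu$. The limits $N_t$ and $\lambda_t$ satisfy the recursion in (2.1), and $\lambda_t$ depends only on uniform variables dated before $t$. Moreover $N_{it}\le F^-_{\lambda_{it}}(U_{it})$. Both sides have mean $E\lambda_{it}$, so they are equal almost surely. The limit is a time-invariant function of an i.i.d. sequence, hence stationary and ergodic. $\square$

We also use power series distributions. Let $D$ be a positive function on $\mathbb N_0$ such that $\Phi(\theta)=\sum_yD(y)\theta^y/y!$ is finite for all $\theta>0$, and put
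$$
Q_\theta(y)=\frac{D(y)\,\theta^y}{y!\,\Phi(\theta)}. \tag{S2}
$$
This family has a monotone likelihood ratio, so it is stochastically increasing. Its mean increases continuously and strictly from $0$ to $\infty$. We denote by $\theta(x)$ the parameter value at which the mean is $x$.

### S1.2 Proof of Theorems 3.1 and 3.2

Let $\mu>0$ be a scalar, and let $\varphi=(\varphi_k)$ be non-negative, non-increasing and summable. A *form of date $t$* is a function
$$
\ell(y)=\mu'+\sum_{k=1}^{t-1}\psi'_ky_{t-k},\qquad \mu'\ge\mu,\quad 0\le\psi_k'\le\varphi_k .
$$
We call $F$ *$(\mu,\varphi)$-admissible* if, for every $n$ and all forms $\ell_1,\dots,\ell_n$ of dates $1,\dots,n$, the law $P(y)=\prod_{t\le n}F_{\ell_t(y)}(y_t)$ is mixed Poisson.

We will choose $F$ so that the only factor of $y!P(y)$ that is not a Mellin transform is a product of forms. The next lemma expands this product in a basis whose elements can be absorbed by the other factors.

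**Lemma S3.** *Let $\gamma,L\ge1$ be integers and let $\varepsilon,c>0$. Let $b_1,b_2,\dots$ be positive numbers with $b_{i+1}\le\varepsilon+c\,i\,\mathbb 1_{\{i>\gamma(L-1)\}}$ for all $i\ge0$. Assume that*
$$
\mu\ge\varepsilon\sum_{k\ge1}\varphi_k+c\gamma\sum_{k\ge1}\varphi_{\max(k,L)}. \tag{S3}
$$
*Then any product made of $\gamma$ forms of each date $1,\dots,n$ is a non-negative linear combination of the polynomials*
$$
\Pi_j(y)=\prod_{u=1}^n\prod_{i=1}^{j_u}(y_u+b_i),\qquad j\in\mathbb N_0^n .
$$

*Proof.* Start from $\Pi_0=1$ and multiply by the forms one at a time, in order of increasing date. Let $\mathbf 1_u$ be the $u$-th unit vector. Since $y_u\Pi_j=\Pi_{j+\mathbf 1_u}-b_{j_u+1}\Pi_j$, a form $\ell$ of date $t$ satisfies
$$
\ell\,\Pi_j=\sum_{k<t}\psi_k'\,\Pi_{j+\mathbf 1_{t-k}}+\Big(\mu'-\sum_{k<t}\psi_k'\,b_{j_{t-k}+1}\Big)\Pi_j .
$$
It suffices to show that the last coefficient is non-negative for every $j$ produced before $\ell$ is used.

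Each multiplication adds at most one unit to $j$, at a coordinate earlier than the date of the form. The coordinates $t-l,\dots,t-1$ can thus have received units only from forms of dates $t-l+1,\dots,t$. Hence
$$
\sum_{k=1}^lj_{t-k}\le\gamma l,\qquad 1\le l<t .
$$
This has two consequences. First, $j_{t-k}>\gamma(L-1)$ implies $k\ge L$. Second, summation by parts gives $\sum_{k<t}w_kj_{t-k}\le\gamma\sum_{k<t}w_k$ for every non-negative non-increasing sequence $(w_k)$. Taking $w_k=\varphi_{\max(k,L)}$ and using (S3), we obtain
$$
\sum_{k<t}\psi'_kb_{j_{t-k}+1}\le\varepsilon\sum_k\varphi_k+c\sum_{k<t}\varphi_{\max(k,L)}\,j_{t-k}\le\mu\le\mu'. \qquad\square
$$

**Lemma S4.** *For all $\mu$ and $\varphi$ as above and all $\eta>0$, there is a $(\mu,\varphi)$-admissible family $F\in\mathbb F$ satisfying i) of Theorem 3.1.*

*Proof.* **Construction.** Take an integer $\gamma\ge2+1/\eta$ and $c=2$. By dominated convergence, $\sum_k\varphi_{\max(k,L)}\to0$ as $L\to\infty$. We can therefore choose $L$ and $\varepsilon$ so that (S3) holds.

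Put $K=\gamma(L-1)+1$. Let $b_i=\varepsilon$ for $i\le K$, and $b_i=2(i-K)$ for $i>K$. These numbers satisfy the condition of Lemma S3. In (S2) take
$$
D(y)=\Gamma(1+y/2)\,(y+\varepsilon)^{-K},
$$
and define
$$
F_\lambda(y)=E\,Q_{\theta(M)}(y),\qquad M=(\gamma-1)\lambda/G_\gamma. \tag{S4}
$$
The variable $M$ increases with $\lambda$, and it has mean $\lambda$ and variance $\lambda^2/(\gamma-2)$. Thus $F\in\mathbb F$, and each $F_\lambda$ has full support.

**Admissibility.** Integrating over $g=G_\gamma/\lambda$ and writing $\theta_g=\theta((\gamma-1)/g)$, we get
$$
y!\,F_\lambda(y)=D(y)\,\lambda^\gamma A(y,\lambda),\qquad 
A(y,\lambda)=\int_0^\infty\theta_g^{\,y}\,e^{-\lambda g}\,\frac{g^{\gamma-1}\,dg}{\Gamma(\gamma)\,\Phi(\theta_g)}. \tag{S5}
$$
The function $A$ is a Mellin transform in $(y,\lambda)$. Hence $\prod_tA(y_t,\ell_t(y))$ is a Mellin transform on $\mathbb N_0^n$.

By Lemma S3, $\prod_tD(y_t)\ell_t(y)^\gamma$ is a non-negative combination of products of one-variable functions of the type
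$$
D(y)\prod_{i=1}^{j}(y+b_i)=
\begin{cases}
\Gamma(1+y/2)\,(y+\varepsilon)^{-(K-j)}, & j\le K,\\
2^{j-K}\,\Gamma(1+y/2+j-K), & j>K.
\end{cases}
$$
Each of these is a Mellin transform by (S1). So $y!P(y)$ is a Mellin transform, and $F$ is admissible.

**Variance.** Let $Z\sim Q_\theta$ have mean $x$ and variance $v$. Put $\rho(0)=\rho(1)=0$ and, for $y\ge2$,
$$
\rho(y)=y(y-1)\frac{D(y-2)}{D(y)}=2(y-1)\Big(\frac{y+\varepsilon}{y-2+\varepsilon}\Big)^K .
$$
Then $|\rho(y)-2y|\le C_0$ for some constant $C_0$. A shift of the summation index gives $E\rho(Z)h(Z)=\theta^2Eh(Z+2)$. With $h(y)=1$ and $h(y)=y$, this yields
$$
\theta^2=E\rho(Z)\le2x+C_0,\qquad 2\theta^2=\operatorname{Cov}(\rho(Z),Z)\ge2v-C_0\sqrt v\ge v-C_0^2/4 .
$$
Thus $v\le4x+2C_0+C_0^2/4$. The ratio $v/x$ is continuous in $\theta$ and tends to one as $\theta\to0$, so $v\le Cx$ for some $C$ and all $\theta$. The variance of $F_\lambda$ is then at most $C\,EM+\operatorname{Var}M\le C\lambda+\eta\lambda^2$. $\square$

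*Proof of Theorem 3.1.* List the components of $N_1,\dots,N_n$ date by date, as one scalar sequence of length $mn$. In this sequence, the coefficient at lag $j$ is either zero or an entry of some $\Psi_k$ with $k\ge\lfloor j/m\rfloor$. It is bounded by
$$
\varphi_j=\sup\{\|\Psi_k\|:k\ge\max(1,\lfloor j/m\rfloor)\},
$$
which is non-increasing, and summable by A2.

Take the $(\min_i\mu_i,\varphi)$-admissible family of Lemma S4 and the solution of Lemma S2. Given $\mathcal F_0$, the successive conditional means of the scalar sequence are forms, because the past only increases the intercepts. The law of $(N_1,\dots,N_n)$ given $\mathcal F_0$ is thus mixed Poisson. By Lemma S1, so is its unconditional law, and a stationary ergodic latent process exists. Finally, $E(\Lambda_t\mid\mathcal F_{t-1})=E(N_t\mid\mathcal F_{t-1})=\lambda_t$. $\square$

*Proof of Theorem 3.2.* Inverting (3.1) gives $\lambda_{st}=\mu_s+\sum_k\psi^{(s)}_k|Y_{t-k}|$, with $0\le\psi_k^{(s)}\le\varphi_k$ for some decreasing geometric sequence $\varphi$. Put $\mu=\min(\mu_1,\mu_2-1)>0$, and take $F$ from Lemma S4.

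Let $N_t=|Y_t|-1+B_t$, and let $\mathcal G$ be generated by all the signs and by $\{U_u,u\le0\}$. Given $\mathcal G$ and $N_1,\dots,N_{t-1}$, the variable $N_t$ has law $F_{\lambda_{1t}}$ if $B_t=1$, and $F_{\lambda_{2t}-1}$ if $B_t=0$. Since $|Y_u|=N_u+1-B_u$, in both cases the mean is a form of date $t$ with $\mathcal G$-measurable coefficients.

The law of $(N_1,\dots,N_n)$ given $\mathcal G$ is therefore mixed Poisson. So is its law given $(B_1,\dots,B_n)$, which is a mixture of these laws. Lemma S1 ii) concludes. $\square$

### S1.3 Proof of Proposition 3.1

Put $\gamma'=\lceil\gamma\rceil$. In both cases we claim that
$$
y!\,F_\lambda(y)=\Gamma(y+r)\,\tilde A(y,\lambda)\prod_{i=1}^{\gamma'}(\lambda+a_i),
$$
with constants $a_i\ge0$ and a Mellin transform $\tilde A$.

In case i), given $g=G_\gamma/\lambda$, the count is negative binomial with shape $r$ and mean $(\gamma-1)/g$. Thus (S5) holds with $D(y)=\Gamma(y+r)$ and $\theta_g=(\gamma-1)/(\gamma-1+rg)$. It remains to write $\lambda^\gamma=\lambda^{\gamma'}\lambda^{-(\gamma'-\gamma)}$ and to use (S1).

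In case ii), $y!F_\lambda(y)$ is a constant multiple of
$$
\Gamma(y+r)\,\frac{\Gamma(\sigma+y)}{\Gamma(\sigma+y+\gamma+r)}\,\frac{\Gamma(\sigma+\gamma)}{\Gamma(\sigma+\gamma')}\prod_{i=0}^{\gamma'-1}(\sigma+i),
$$
and the two ratios are covered by (S1).

Now apply Lemma S3 with $\gamma'$ forms per date, $\varphi_k=\sup_{l\ge k}\psi_l$, $L=c=1$, $\varepsilon=r$ and $b_i=r+i-1$. Condition (S3) reads $\mu\ge(r+\gamma')\psi^*$. Since $\Gamma(y+r)\prod_{i\le j}(y+b_i)=\Gamma(y+r+j)$ is a Mellin transform, $F$ is admissible. We conclude as for Theorem 3.1. $\square$

### S1.4 Proof of Theorem 4.1

We use a standard criterion for ratios of gamma functions; see, for example, Karp and Prilepkina (2016). Suppose that a smooth positive function $H$ satisfies
$$
(\log H)''(v)=\int_0^\infty xe^{-vx}w(x)\,dx<\infty\quad\text{for } v\ge0,\qquad w\ge0. \tag{S6}
$$
Then $\log H(v)$ is the sum of an affine function and of $\int_0^\infty(e^{-vx}-1+vx)\,w(x)x^{-1}dx$. By the Lévy–Khintchine formula, $H(v)=H(0)Ee^{vS}$ for an infinitely divisible variable $S$. Hence $H$ is a Mellin transform on $[0,\infty)$.

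By the integral formula for the trigamma function, $H(v)=\Gamma(f(v+b))$ with $f,b>0$ satisfies (S6) with $w(x)=e^{-bx}/(1-e^{-x/f})$.

**Lemma S5.** *Let $a,d>0$ and $f_k\ge0$, with $\Delta=d-\sum_kf_k>0$. Let $c_1,\dots,c_n$ be positive and at least $\sum_kf_k(a+k/\Delta)$. Then*
$$
\prod_{t=1}^n\frac{\Gamma(d(v_t+a))}{\Gamma(c_t+\sum_{k<t}f_kv_{t-k})}
$$
*is a Mellin transform on $[0,\infty)^n$.*

*Proof.* Put $b_k=a+k/\Delta$, and let $k$ run over the lags with $f_k>0$. The function equals
$$
\prod_{t=1}^n\frac{\prod_{k<t}\Gamma(f_k(v_{t-k}+b_k))}{\Gamma(c_t+\sum_{k<t}f_kv_{t-k})}\;\times\;
\prod_{u=1}^n\frac{\Gamma(d(v_u+a))}{\prod_{k\le n-u}\Gamma(f_k(v_u+b_k))}.
$$
Each factor of the first product is a Dirichlet integral as in (S1), because $c_t\ge\sum_kf_kb_k$.

For the $u$-th factor of the second product, we check (S6). The inequalities $1/z\le(1-e^{-z})^{-1}\le1+1/z$ and $\sum_{k\ge1}e^{-kx/\Delta}\le\Delta/x$ give
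$$
w(x)=\frac{e^{-ax}}{1-e^{-x/d}}-\sum_{k\le n-u}\frac{e^{-b_kx}}{1-e^{-x/f_k}}
\ge e^{-ax}\Big(\frac dx-\frac\Delta x-\frac{\sum_kf_k}{x}\Big)=0. \qquad\square
$$

**A family with linear variance.** Fix $0<d<1$ and $\delta>0$. In (S2) take $D(y)=\Gamma(1+dy)$, and define $F_\lambda(y)=E\,Q_{\theta(M)}(y)$ with $M=\delta G_{\lambda/\delta}$. Then $F\in\mathbb F$, and
$$
y!\,F_\lambda(y)=\frac{\Gamma(1+dy)}{\Gamma(\lambda/\delta)}\int_0^\infty\theta(\delta g)^y\,g^{\lambda/\delta}\,\frac{e^{-g}\,dg}{g\,\Phi(\theta(\delta g))}. \tag{S7}
$$
The integral is a Mellin transform in $(y,\lambda)$.

The law $Q_\theta$ is Poisson with random mean $h(X)=\theta X^d$, where $X$ has density proportional to $e^{-V}$ on $(0,\infty)$ and $V(x)=x-\theta x^d$. The function $V$ is strictly convex, and the inequality of Brascamp and Lieb (1976) gives
$$
\operatorname{Var}h(X)\le E\,\frac{h'(X)^2}{V''(X)}=\frac d{1-d}\,Eh(X).
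$$
To check it on the half-line, let $V'(x_0)=0$ and $R=(h-h(x_0))/V'$. Then $h'=R'V'+RV''$, so $h'^2/V''\ge(R^2V')'$. Since $R^2V'e^{-V}$ vanishes at $0$ and at $\infty$, integration by parts shows that the right side has expectation $E\{h(X)-h(x_0)\}^2\ge\operatorname{Var}h(X)$.

The variance of $Q_\theta$ is thus at most $(1-d)^{-1}$ times its mean. As $\operatorname{Var}M=\delta\lambda$, the variance of $F_\lambda$ is at most
$$
\{\delta+(1-d)^{-1}\}\,\lambda. \tag{S8}
$$

**Proof of i).** Suppose that $\Delta=d-\bar\psi/\delta>0$. Apply (S7) and Lemma S5 with $a=1/d$ and $f_k=\psi_k/\delta$. They show that the law of $(N_1,\dots,N_n)$ given $\mathcal F_0$ is mixed Poisson whenever
$$
\mu\ge\frac{\bar\psi}d+\frac1\Delta\sum_kk\psi_k .
$$
Lemmas S1 and S2 then give a parameter-driven solution.

Let $s=\sqrt{\bar\psi}$, $d=s/(1+s)$ and $\delta=\kappa-1-s$. Then $\delta>s(1+s)$, so $\Delta>0$, and (S8) equals $\kappa\lambda$. For the second statement take $d=1/2$ and $\delta=2$.

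**Proof of ii).** The martingale differences $e_t=N_t-\lambda_t$ have variance $\sigma^2\le\kappa EN_0$. The coefficients of $1/(1-\psi(z))$ are summable, and $N_t-EN_0$ is the corresponding moving average of $\{e_t\}$. Its spectral density, multiplied by $2\pi$, is $\sigma^2|1-\psi(z)|^{-2}$ on $|z|=1$.

The covariance matrix of a mixed Poisson vector dominates the diagonal matrix of its means. Hence $\sigma^2|1-\psi(z)|^{-2}\ge EN_0$ on the unit circle, which gives the bound on $\kappa$. The average of $|1-\psi|^2$ over the circle is $1+\sum_k\psi_k^2>1$.

**Proof of iii).** For sufficiency, take $s=\sqrt\alpha$, $d=s/(1+s)$ and $\delta=s(1+s)$. Then $\alpha/\delta=d$, and (S8) equals $(1+s)^2\lambda$. When $\mu\ge\delta$, the ratio $\Gamma(1+dy_t)/\Gamma(\mu/\delta+dy_t)$ is a Mellin transform by (S1). By (S7), the law of $(N_1,\dots,N_n)$ given $\mathcal F_0$ is mixed Poisson, and we conclude as in i).

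For necessity, note that $N_0$ is mixed Poisson with positive mean, so $\Pr(N_0=y)>0$ for all $y$. We work conditionally on $N_0=y$. By Lemma S1 iii), $(N_1,\dots,N_n)$ is mixed Poisson, with means $m_t=\alpha^ty+\mu(1-\alpha^t)/(1-\alpha)$. The variables $e_1,\dots,e_n$ are uncorrelated, with variances at most $\kappa m_t$.

Put $a_t=(-\sqrt\alpha)^{-t}$ for $t\le n$, and $a_{n+1}=0$. Up to an additive constant, $\sum_ta_te_t=\sum_t(a_t-\alpha a_{t+1})N_t$. Therefore
$$
\kappa\sum_{t=1}^na_t^2m_t\ge\operatorname{Var}\Big(\sum_{t=1}^na_te_t\Big)\ge\sum_{t=1}^n(a_t-\alpha a_{t+1})^2m_t .
$$
Dividing by $y$ and letting $y\to\infty$ gives $\kappa n\ge(n-1)(1+\sqrt\alpha)^2+1$. Now let $n\to\infty$. $\square$

### S1.5 Proof of Theorem 4.2

Let $P_n^0$ be the law of $(N_1,\dots,N_n)$ when (2.1) is started from $N_u=0$ for all $u\le0$.

**Removing the past.** Suppose that $F_\lambda(y)$ is continuous in $\lambda$ and that $F_\lambda(0)>0$. We claim that
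$$
\text{if a solution is parameter-driven, then every } P_n^0 \text{ is mixed Poisson.} \tag{S9}
$$
The variable $R_L=\sum_{t\le n}\sum_{j>L}\psi_{t+j}N_{-j}$ is $\mathcal F_{-L-1}$-measurable, and its mean tends to zero as $L\to\infty$. For each $\varepsilon>0$ and all large $L$, the event $\{R_L<\varepsilon,\ N_{-L}=\dots=N_0=0\}$ thus has positive probability.

On this event, the past adds less than $\varepsilon$ to each of $\lambda_1,\dots,\lambda_n$. The corresponding conditional laws of $(N_1,\dots,N_n)$ converge to $P_n^0$ as $\varepsilon\to0$, and (S9) follows from Lemma S1.

**A change of variables.** Assume (4.1). Put $a=\mu/\delta$, $u_k=\psi_k/\delta$, and
$$
\sigma_t=a+\sum_{k<t}u_ky_{t-k},\qquad \tau_t=\sigma_t+y_t .
$$
The map $y\mapsto\tau(y)$ is an affine bijection of $\mathbb R^n$. By (4.2), $u_k=f_k+\sum_{j<k}f_ju_{k-j}$, and hence $\sigma_t=a+\sum_{k<t}f_k(\tau_{t-k}-a)$. Define
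$$
H_c(\tau)=\prod_{t=1}^n\frac{\Gamma(\tau_t)}{\Gamma(c_t+\sum_{k<t}f_k\tau_{t-k})},\qquad c_t^a=a\Big(1-\sum_{k<t}f_k\Big).
$$
Then $y!P_n^0(y)$ is the product of $H_{c^a}(\tau(y))$ and the exponential of an affine function.

The next statement is contained in Lemma 3.3 of Petrillo (2026). We include a different proof for completeness.

**Lemma S6.** *If $P_n^0$ is mixed Poisson, then $H_{c^a}$ is a Mellin transform on $(0,\infty)^n$.*

*Proof.* After rescaling the mixing variables and removing the boundary of the orthant, we obtain a measure $\nu$ on $(0,\infty)^n$ such that
$$
\prod_{t=1}^n\frac{\Gamma(\sigma_t+y_t)}{\Gamma(\sigma_t)}=\int x^y\,\nu(dx) \tag{S10}
$$
for all vectors $y$ of positive integers. We extend (S10) to real coordinates at least equal to one, one coordinate at a time.

Fix all coordinates except $y_j=z$, with $\operatorname{Re}z\ge1$. By Stirling's formula, the left side divided by $\Gamma(1+z)$ grows at most polynomially. The modulus of the right side is at most the sum of its values at the integers $\lfloor\operatorname{Re}z\rfloor$ and $\lfloor\operatorname{Re}z\rfloor+1$, where (S10) is known. It is therefore $O(|z|^C\,\Gamma(1+\operatorname{Re}z))$ for some $C$. Moreover, by formula 5.6.7 in Olver et al. (2010),
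$$
|\Gamma(1+z)|\ge\Gamma(1+\operatorname{Re}z)\,e^{-\pi|\operatorname{Im}z|/2}.
$$
The difference of the two sides, divided by $\Gamma(1+z)$, is thus $O(|z|^Ce^{\pi|z|/2})$. Carlson's theorem (Titchmarsh, 1939, §5.81) states that a holomorphic function on a right half-plane that is $O(e^{k|z|})$ for some $k<\pi$, and vanishes at the integers, is zero. Hence (S10) holds on $[1,\infty)^n$.

Now take any $\tau^1\in(0,\infty)^n$, and join it by a segment to $\tau^0=\tau(2,\dots,2)$. Along this line, the right side of (S10) is the two-sided Laplace transform of a positive measure. Near $\tau^0$ it agrees with $H_{c^a}$, which is real-analytic on $(0,\infty)^n$ because $1/\Gamma$ is entire. A finite abscissa of convergence of such a transform is a singular point (Widder, 1941, Chapter II, Theorem 5b). So the integral converges and equals $H_{c^a}$ on the whole segment. $\square$

Let $\mathcal A$ be the set of $a>0$ such that $P_n^0$ is mixed Poisson for all $n$. By Lemma S1, $\mathcal A$ is closed in $(0,\infty)$. By Lemma S6, $a\in\mathcal A$ if and only if $H_{c^a}$ is a Mellin transform on $(0,\infty)^n$ for all $n$.

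**Proof of i).** Suppose that $f_k<0$. Take $n=k+1$ and $\tau_t=a$ for $t\ge2$. As $\tau_1$ increases from $a$, the argument $a+f_k(\tau_1-a)$ of the last gamma function in the denominator reaches zero. At that point $H_{c^a}$ vanishes. A nonzero Mellin transform is positive, so $\mathcal A$ is empty. By (S9), no solution is parameter-driven.

**Existence of the critical value.** From now on all the $f_k$ are non-negative. Then $f_k\le u_k$, and (4.2) gives
$$
\bar f:=\sum_kf_k=\frac{\bar\psi}{\delta+\bar\psi}<1,\qquad \sum_kkf_k=(1-\bar f)^2\sum_kku_k. \tag{S11}
$$
In particular, $c^a_t$ is positive and increases with $a$. If $c\ge c^a$ componentwise, then $H_c/H_{c^a}$ is a Mellin transform by (S1). Thus, when $a\in\mathcal A$, the function $H_c$ is a Mellin transform for all $c\ge c^a$. It follows that $\mathcal A=\{a>0:a\ge\mu_c/\delta\}$ for some $\mu_c\in[0,\infty]$.

By (S9), $a\in\mathcal A$ is necessary for a solution to be parameter-driven. For the converse, take a solution and put $\tau_t=\lambda_t/\delta+N_t\ge a$ for all $t\in\mathbb Z$. Then $\lambda_t/\delta=a+\sum_{k\ge1}f_k(\tau_{t-k}-a)$. The law of $(N_1,\dots,N_n)$ given $\mathcal F_0$ therefore has the same form as $P_n^0$, with $\tau$ affine in $y$ and with $c^a_t$ replaced by
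$$
c_t=c_t^a+\sum_{k\ge t}f_k(\tau_{t-k}-a)\ge c_t^a .
$$
If $a\in\mathcal A$, this law is mixed Poisson, and Lemma S1 shows that the solution is parameter-driven.

**The upper bound in iii).** Put $v_t=\tau_t-a$, which is non-negative for $y\in\mathbb N_0^n$. Then
$$
H_{c^a}=\prod_{t=1}^n\frac{\Gamma(a+v_t)}{\Gamma(a+\sum_{k<t}f_kv_{t-k})}.
$$
By Lemma S5 with $d=1$, this is a Mellin transform on $v\in[0,\infty)^n$ whenever $a\ge a\bar f+\sum_kkf_k/(1-\bar f)$. By (S11), this condition is $\mu\ge\sum_kk\psi_k$.

**Proof of ii).** The first nonzero $f_k$ equals the first nonzero $u_k$. So the only nonzero coefficient is some $\beta\in(0,1)$. The last display is then a product of constants, of terms $\Gamma(a+v_t)$, and of terms $\Gamma(a+v_t)/\Gamma(a+\beta v_t)$. The latter satisfy (S6) for every $a>0$, with
$$
w(x)=\frac{e^{-ax}}{1-e^{-x}}-\frac{e^{-ax/\beta}}{1-e^{-x/\beta}}\ge0 .
$$
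Hence $\mu_c=0$.

**The lower bound in iii).** Let $l<l'$ be the first two lags with $f_k>0$, and take $n=l'+1$. Suppose that $\mu_c=0$. Mellin transforms are log-convex, so $H_{c^a}$ is log-convex on $(0,\infty)^n$ for all $a>0$.

Drop the constant factors $1/\Gamma(a)$ of the dates $t\le l$, and let $a\to0$. Then put $\tau=\varepsilon x$, multiply by $\varepsilon^l$, and let $\varepsilon\to0$. Since $\Gamma(z)\sim1/z$ at zero, the limit
$$
\prod_{t=l+1}^n\Big(\sum_{k<t}f_kx_{t-k}\Big)\Big/\prod_{t=1}^nx_t
$$
is log-convex on $(0,\infty)^n$. Exactly two factors of the numerator contain $x_1$. The logarithm of the limit is therefore $\log x_1+O(1)$ as $x_1\to\infty$, which is impossible for a convex function. Hence $\mu_c>0$. $\square$

### S1.6 Proof of Proposition 4.1

Let $k$ be the first lag with $\psi_k>0$, and take $n=k+1$ and $y=(i,0,\dots,0,j)$. The negative binomial probabilities give
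$$
y!\,P_n^0(y)=\Gamma(r+j)\,h(i)\,\zeta(i)^j,\qquad \zeta(i)=\frac{\mu+\psi_ki}{r+\mu+\psi_ki},
$$
where $h>0$ does not depend on $j$.

If a solution were parameter-driven, (S9) and the Cauchy–Schwarz inequality would give $h(1)^2\zeta(1)^{2j}\le h(0)h(2)\{\zeta(0)\zeta(2)\}^j$ for all $j$. Since $\zeta$ is strictly log-concave, this fails for large $j$. $\square$

### S1.7 Proof of Proposition 4.2

Let $g(y)=E(N_1\mid N_0=y)$. By assumption,
$$
p(z)=\sum_{y\ge0}\Pr(N_0=y)\{g(y)-a-by\}z^y
$$
is a polynomial. Conditioning on the latent process gives, for $|z|<1$,
$$
p(z)=E\big\{(\Lambda_1-a-bz\Lambda_0)\,e^{-(1-z)\Lambda_0}\big\}.
$$
By analytic continuation, this identity holds for $\operatorname{Re}z<1$. For real $z\le0$, the right side is bounded in absolute value by $E\Lambda_1+|a|+|b|$. Hence $p$ is constant. Since $\Pr(N_0=y)>0$ for all $y$, the result follows. $\square$
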